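# Convergence of Finite-Data Markov Chains in Wasserstein Distance via Hyperbolic Drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a smooth recursion $X_{n+1}=f(X_n,Z_{n+1})$ whose noise is redrawn at every step from a fixed sample of $N$ data points. Such a chain has no minorization, and when it is chaotic it has no contraction either. We introduce a *hyperbolic drift* condition on the ergodic population chain. Under an irreducibility assumption, the condition says exactly that no Lyapunov exponent vanishes. For large $N$ and with high probability over the sample, we prove that the finite-data chain has a unique stationary distribution and converges to it from every initial state, faster than every power of time, with constants independent of $N$. The limit has a density and is close in total variation to the population equilibrium. The dimension is arbitrary, and the maps may be expansive, non-invertible, and have critical points. We apply the result to non-convex stochastic gradient descent with large step-size and to random logistic maps.

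## 1. Introduction

Many Markov chains used in practice are driven by a finite data set. Stochastic gradient descent (SGD) draws from a training set, and bootstrap simulations draw from a list of observed inputs. In each case one wants to know whether the chain that is actually run has an equilibrium, and how quickly it gets there.

Two mechanisms underlie most convergence proofs. The first is minorization (Meyn and Tweedie, 2009), which lets two copies of the chain meet. As Qu, Blanchet and Glynn (2023) stress, it is generally unavailable for finite data. The second is contraction, which makes two copies approach each other (Diaconis and Freedman, 1999; Steinsaltz, 1999; Hairer, Mattingly and Scheutzow, 2011). The contractive drift (CD) condition of Qu, Blanchet and Glynn takes this mechanism a long way, since it tolerates expansion on large parts of the state space. It still forces nearby trajectories driven by the same noise to merge.

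Some chains have neither property. With a non-convex loss and a large step-size, the SGD maps stretch and fold the parameter space, and nearby trajectories separate exponentially fast. This paper proves convergence for such chains by a third mechanism, which uses the randomness of the data set itself.

### 1.1. Main contributions

i) We introduce the hyperbolic drift (HD) condition. It involves finite-step expectations of the population chain and no equilibrium quantities. It has an index $k$, the number of expanding directions, and contraction on average is the case $k=0$.

ii) Under HD, we prove that the finite-data chain converges from every initial state at the rate $\exp(-c\log^2n)$, and exponentially fast when there are no critical points (Theorem 1). Its equilibrium has a density, although the noise takes finitely many values.

iii) We characterize HD through Lyapunov exponents (Theorem 2).

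iv) For SGD on a regularized non-convex regression loss, we verify all hypotheses for an open and dense set of data distributions. The step-size need not be small (Proposition 1).

### 1.2. Related works

Convergence in law of constant step-size SGD is known under strong convexity (Dieuleveut, Durmus and Bach, 2020) and at flat minima with small step-size (Qu, Blanchet and Glynn, 2023; Zhang, Mao and Mukherjee, 2026). Yu et al. (2021) treat non-convex losses when the noise provides a minorization. The closest result for finite data is that of Shirokoff and Zaleski (2024). They allow non-convex objectives, but require them to be separable, with a step-size small enough to make the maps monotone.

For random maps, there are general theories for absolutely continuous noise (Araújo, 2000; Barrientos et al., 2022) and for negative Lyapunov exponents (Barrientos and Malicet, 2024). For finitely many maps with a positive exponent, the main recent results concern diffeomorphisms (Brown and Rodriguez Hertz, 2017), often preserving volume or nearly so (DeWitt and Dolgopyat, 2025; Bénard and Zhang, 2026). HD is modelled on the uniform expansion and gap conditions of that literature; see Brown et al. (2026). We know of no earlier convergence theorem in general dimension that allows finitely supported noise, positive exponents and critical points together.

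Several ideas in the proof are borrowed. Averaging a squared Fourier transform over parameters is the transversality method (Solomyak, 1995; Peres and Schlag, 2000), and Tsujii (2005) uses generic transversality for non-invertible dynamics. Counting sequences one scale at a time goes back to Erdős (1940). Discarding parameters while controlling returns to the critical set follows Jakobson (1981) and Benedicks and Carleson (1985). Damping a frequency in a time logarithmic in that frequency is the scheme of Dolgopyat (1998). The main new ingredient is Lemma 2, which shows that a large sample supplies the required transversality automatically.

Section 2 sets up the model and Section 3 states the results. Section 4 explains the role of the hypotheses. Sections 5 and 6 give the applications, and Section 7 contains the proofs.

## 2. Preliminaries

Let $f:\mathbb R^d\times\mathbb R^{d'}\to\mathbb R^d$ be $C^\infty$. Let $Z$ have a density $p$ with compact support $\mathcal Z\subset\mathbb R^{d'}$, and let $\mathcal X\subset\mathbb R^d$ be compact with $f(\mathcal X\times\mathcal Z)\subset\mathcal X$. The *population chain* on $\mathcal X$ is
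$$X_{n+1}=f(X_n,Z_{n+1}),$$
where the $Z_n$ are iid copies of $Z$. Its kernel is $P$.

The *data* $\zeta_1,\dots,\zeta_N$ are iid copies of $Z$, drawn once and then held fixed. The *resampled chain* is
$$X_{n+1}=f(X_n,\zeta_{w_{n+1}}),$$
where $w_1,w_2,\dots$ are iid and uniform on $[N]=\{1,\dots,N\}$. Its kernel is $P_N$. We write $\mathbb P_x$ and $\mathbb E_x$ for the resampled chain started at $x$, given the data. Other probabilities and expectations are written $\Pr$ and $\mathrm E$. The Wasserstein distance of order one is $W$.

Put $A=\partial_xf$, $B=\partial_zf$, and
$$\sigma(x,z)=\min\Big\{1,\ \min_{|\xi|=1}|A(x,z)^\top\xi|,\ \min_{|\xi|=1}|B(x,z)^\top\xi|\Big\}.$$
We call $(x,z)$ *critical* if $\sigma(x,z)=0$. The following assumptions are in force throughout, for some $\gamma\in(0,1]$.

**Assumption 1.** $\int|p(z+u)-p(z)|\,dz\le C|u|^\gamma$ for some $C$ and all $u$.

**Assumption 2.** $\sup_{x\in\mathcal X}\mathrm E\,\sigma(x,Z)^{-\gamma}<\infty$.

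**Assumption 3.** $\sup_{x\in\mathcal X}W(\delta_xP^n,\pi)\to0$ for some probability measure $\pi$.

**Remark 1.** Assumption 1 holds for densities of bounded variation. Assumption 2 permits critical points. It holds for some $\gamma$ if $f$ is real analytic, $p$ is bounded, and $\sigma(x,\cdot)\not\equiv0$ for each $x\in\mathcal X$. Indeed, $\sigma\ge cH$ on $\mathcal X\times\mathcal Z$, where $H=(\det A)^2\det(BB^\top)$. By Weierstrass preparation, $H$ is locally a unit times a monic polynomial in one linear coordinate of $z$. A small negative power of $H$ therefore has locally bounded integrals in that coordinate, and compactness finishes the argument.

Let $A_{0,m}=A(X_{m-1},Z_m)\cdots A(X_0,Z_1)$ be the derivative of $X_m$ with respect to $X_0=x$. We write $\Lambda^k$ for the $k$-th exterior power, with $\Lambda^0A=1$. A *unit $k$-plane* $\omega$ is a wedge product of $k$ orthonormal vectors, so $|\Lambda^kA\,\omega|$ is the factor by which $A$ scales volume in that plane. The Lyapunov exponents of the stationary population chain are $\lambda_1\ge\dots\ge\lambda_d$. They are finite by Assumption 2.

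## 3. Main results

**Condition (HD).** There are $k\in\{0,\dots,d\}$, $m\ge1$ and real numbers $a>b$ such that, for every initial state $x\in\mathcal X$ and every unit $k$-plane $\omega$,
$$\mathrm E\log|\Lambda^kA_{0,m}\,\omega|\ge ma,\qquad \mathrm E\log\|\Lambda^{k\pm1}A_{0,m}\|\le mb .$$
An inequality involving $\Lambda^{-1}$ or $\Lambda^{d+1}$ is omitted.

In words, $k$-dimensional volumes grow faster than volumes of the two neighbouring dimensions. For $k=0$ the condition reads $\sup_x\mathrm E\log\|A_{0,m}\|<0$. On a convex body, Jensen's inequality shows that this follows from the geometric CD condition with a bounded drift function.

**Theorem 1.** *Assume HD. For every $\delta>0$ there are $N_0,C,c>0$ such that, for each $N\ge N_0$, the following hold with probability at least $1-\delta$ over the data.*

*(a) The resampled chain has a unique stationary distribution $\pi_N$, and*
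$$\sup_{x\in\mathcal X}W(\delta_xP_N^n,\pi_N)\le C\exp(-c\log^2n),\qquad n\ge1.\tag{1}$$
*If $\mathcal X\times\mathcal Z$ contains no critical point, the right side can be replaced by $Ce^{-cn}$.*

*(b) The distribution $\pi_N$ has a density, and $\|\pi_N-\pi\|_{L^1}\le\delta$.*

*(c) If $k\ge1$, the stationary resampled chain has a positive top Lyapunov exponent.*

*Proof sketch of Theorem 1.*

i) HD implies that, along most words $w\in[N]^n$, every covector pulled back from time $n$ changes its length by an exponential factor.

ii) Consider the gradient of $\xi\cdot X_n$ with respect to the data. Step $j$ contributes to the coordinate $w_j$, and by i) the contributions are spread over many scales. The gradient therefore reveals a positive fraction of the letters of $w$, up to a bounded list for each. Two independent words have nearly equal gradients with probability at most $C^nN^{-cn}$.

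iii) Non-stationary phase in the data shows that $n$ steps damp a wide band of exponentially high frequencies. This fails only on rare words and on words that pass very close to the critical set.

iv) By iii), a close approach to the critical set is very unlikely unless there were others shortly before. An induction on the depth of the approach shows that all of them are rare.

v) Low frequencies are controlled by the population chain. A recursion over frequency bands gives (1). ∎

Part (c) shows that the theorem lies outside the range of contractive drift. On a convex body, every CD condition makes the expected norm of the $n$-step derivative summable in $n$, which excludes a positive exponent.

The theorem has three limitations. Its constants are not explicit. It does not cover zero exponents. We also do not know whether the rate (1) can be improved to an exponential one when critical points are present and $k\ge1$.

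To interpret HD, define the *$k$-plane chain* on $\mathcal X\times\mathrm{Gr}_k(\mathbb R^d)$ by $(x,E)\mapsto(f(x,Z),A(x,Z)E)$.

**Theorem 2.** *If HD holds with index $k$, then $k$ Lyapunov exponents are positive and the others are negative. The converse holds if the $k$-plane chain has a unique stationary distribution.*

For $k=0$ and $k=d$ the Grassmannian is a point, so uniqueness follows from Assumption 3.

**Corollary 1.** *Theorem 1 applies whenever all Lyapunov exponents are positive, or all are negative. In dimension one, it applies whenever $\lambda_1\ne0$.*

## 4. From the population to the sample

Theorem 1 is not a consequence of the weak convergence of the empirical distribution. This is easiest to see on the circle, where its proof applies with Fourier series in place of Fourier integrals.

Take $f(x,z)=2x+z \bmod 1$ with $Z$ uniform, so that HD holds with $k=1$. Replace the random data by the grid $\{0,1/N,\dots,(N-1)/N\}$, which approximates the law of $Z$ better than a typical sample does. The grid is then a closed class, and Lebesgue measure is also stationary. Thus uniqueness fails for this deterministic data set, for every $N$.

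Nor can HD simply be dropped. For $f(x,z)=x+z\bmod 1$, the law of the resampled chain at time $n$ has at most $(n+1)^N$ atoms. Its distance from the stationary Lebesgue measure is at least a constant times $(n+1)^{-N}$, so (1) fails for every data set. DeWitt and Dolgopyat (2025) use rotations for a similar purpose.

Finally, $W$ cannot be replaced by total variation in (1). The law $\delta_xP_N^n$ is finitely supported, while $\pi_N$ has a density.

## 5. Application to SGD with large step-size

Let $\rho:\mathbb R\to\mathbb R$ be real analytic, with $\rho'$ bounded and non-constant. Examples are the non-convex robust losses $\log(1+r^2)$ and $1-e^{-r^2}$. For a data point $z=(v,y)\in\mathbb R^d\times\mathbb R$, consider the loss $\rho(y-v\cdot x)+\vartheta|x|^2/2$. SGD with step-size $\alpha>0$ is the recursion with
$$f(x,z)=\beta x+\alpha\rho'(y-v\cdot x)\,v,\qquad \beta=1-\alpha\vartheta .\tag{2}$$
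We assume $0<|\beta|<1$.

Let $\mathcal Z$ be a closed box centred at the origin, and let $\mathcal X$ be any closed ball centred at the origin that is large enough to be invariant. Let $\mathcal D$ be the set of probability densities that are positive and Lipschitz on $\mathcal Z$ and vanish outside it, with the supremum norm.

**Proposition 1.** *Fix $d\ge1$, $\alpha>0$ and $0<|\beta|<1$. Assumptions 1–3 hold for every $p\in\mathcal D$, and HD holds if and only if no Lyapunov exponent is zero. The densities for which HD holds form an open and dense subset of $\mathcal D$. For each of them, SGD on the finite data set satisfies the conclusions of Theorem 1.*

This includes chaotic cases. Take $\rho=-\cos$ and $p$ uniform on $[-1,1]^d\times[-\pi,\pi]$. Then
$$\det A=\beta^{d-1}\big(\beta-\alpha|v|^2\cos(y-v\cdot x)\big).$$
The mean of $\log|\beta-r\cos y|$ over a period is at least $\log(r/2)$, so
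$$\lambda_1+\dots+\lambda_d\ge(d-1)\log|\beta|+\mathrm E\log(\alpha|v|^2/2).$$
For fixed $\beta$ and large $\alpha$, the sum of the exponents is positive, and it remains so for nearby densities. The determinant also changes sign, so the maps fold.

## 6. Application to random logistic maps

Let $X_{n+1}=Z_{n+1}X_n(1-X_n)$, where $Z$ has a density of bounded variation with compact support in $(1,4)$. For small $x_*>0$ the interval $[x_*,1-x_*]$ is invariant. Steinsaltz (2001) studies such chains by contraction when the exponent is negative. With finitely supported noise, the stationary distribution on $(0,1)$ need not be unique (Athreya and Dai, 2002).

**Proposition 2.** *Suppose that the population chain on $[x_*,1-x_*]$ satisfies Assumption 3 and has a nonzero Lyapunov exponent. For every $\delta>0$ and all large $N$, with probability at least $1-\delta$, the resampled chain has a unique stationary distribution on this interval. That distribution has a density, and (1) holds.*

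## 7. Proofs

### 7.1. Proofs for Section 3

Multiplying $f$ by a cutoff equal to one near $\mathcal X\times\mathcal Z$, we assume that it has compact support. Let $L\ge e$ bound its first and second derivatives. Then $f$, $A$, $B$ and $\sigma$ are $L$-Lipschitz.

The constants $C,c>0$ may change from line to line. They never depend on $N$, $n$, the initial state or the data. We write *whp* for "with probability tending to one over the data as $N\to\infty$". We often use the following consequence of the weak convergence of the empirical distribution: for a bounded equicontinuous family of functions on $\mathcal Z^m$, resampled means converge uniformly to population means.

A *path* is a point $(x,z_1,\dots,z_n)\in\mathcal X\times\mathcal Z^n$. Put $x_0=x$ and $x_j=f(x_{j-1},z_j)$. Let $A_j,B_j,\sigma_j$ be the values of $A,B,\sigma$ at $(x_{j-1},z_j)$, and let $A_{s,t}=A_t\cdots A_{s+1}$. Define the *depths* and the *excess depth* by
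$$D_j=-\log\sigma_j\in[0,\infty],\qquad S_n=\sum_{j=1}^n(D_j-D_*)_+,$$
where $D_*\ge\log L$ is chosen below.

For a unit vector $\xi$, put $\xi_j=A_{j,n}^\top\xi$ for $0\le j\le n$. The gradient of $\xi\cdot x_n$ with respect to $z_j$ is $g_j=B_j^\top\xi_j$, and
$$\sigma_j|\xi_j|\le|\xi_{j-1}|\le L|\xi_j|,\qquad \sigma_j|\xi_j|\le|g_j|\le L|\xi_j|.\tag{3}$$
Given $\varepsilon\in(0,1)$, call the path *regular* if
$$S_n\le\varepsilon n/8\quad\text{and}\quad\max_j|\xi_j|\ge e^{\varepsilon n}\min_j|\xi_j|\ \text{ for every unit }\xi .$$
Call it *strictly regular* if this holds with $\varepsilon n/16$ and $e^{2\varepsilon n}$. On a regular path,
$$\sum_jD_j\le(D_*+1)n,\qquad \max\big\{\sigma_j^{-1},\,|\xi_j|^{-1},\,\|A_{s,t}^{-1}\|\big\}\le e^{(D_*+1)n}.\tag{4}$$

**Lemma 1.** *Assume HD. There is $\varepsilon\in(0,1)$ such that, for each sufficiently large $D_*$, whp*
$$\mathbb P_x(S_n\le\varepsilon n/16\text{ and the path is not strictly regular})\le Ce^{-cn}\qquad\text{for all }x,n.$$

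*Proof.* Fix $b<b'<a'<a$ and put $\Delta=a'-b'$. Choose $\theta\in(0,1/2]$ with $(d\log L+|a'|)\theta\le\Delta/4$. Then choose $\varepsilon$ with $(2d+2)\varepsilon\le\Delta\theta/4$.

Each logarithm in HD is at least $-dmD_*-dS_m$. Truncating it from below at $-dmD_*$ makes it bounded and continuous, and raises it by at most $dS_m$. By Assumption 2, $\sup_x\mathrm ES_m\to0$ as $D_*\to\infty$. Hence for large $D_*$, whp, the resampled means of the truncated logarithms lie above $ma'$ or below $mb'$, respectively, by a fixed margin, uniformly in $x$ and $\omega$.

Put $t=m\lfloor\theta n/m\rfloor$ and $s=m\lfloor n/m\rfloor-t$. Fix a unit $k$-plane $\omega_0$ and let $\omega_j=\Lambda^kA_{0,j}\,\omega_0$. Apply Azuma's inequality to the truncated logarithms over blocks of length $m$. If $\omega_j$ vanishes, continue with any unit plane; in that case $S_n=\infty$. Outside an event of probability $Ce^{-cn}$, the inequality $S_n\le\varepsilon n$ then implies
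$$\begin{gathered}|\omega_s|\ge e^{a's-d\varepsilon n},\qquad|\omega_{s+t}|\ge e^{a't-d\varepsilon n}|\omega_s|,\\ \|\Lambda^{k-1}A_{0,s}\|\le e^{b's},\qquad\|\Lambda^{k+1}A_{s,s+t}\|\le e^{b't}.\end{gathered}\tag{5}$$

Suppose that (5) holds and that $\max_j|\xi_j|<e^{2\varepsilon n}\min_j|\xi_j|$ for some unit $\xi$. Let $e_j=\xi_j/|\xi_j|$, and let $\iota$ denote the interior product. Decompose $\omega_s=\omega'+\omega''$ orthogonally, with $\omega'\in\Lambda^k(e_s^\perp)$ and $\omega''=e_s\wedge\iota_{e_s}\omega_s$. Here $\omega''=0$ if $k=0$, and $\omega'=0$ if $k=d$.

Since $\iota_{\xi_s}\omega_s=\Lambda^{k-1}A_{0,s}(\iota_{\xi_0}\omega_0)$, we have $|\omega''|\le e^{2\varepsilon n+b's}$. The map $A_{s,s+t}$ sends $e_s^\perp$ into $e_{s+t}^\perp$, and $e_{s+t}\cdot A_{s,s+t}e_s=|\xi_s|/|\xi_{s+t}|\ge e^{-2\varepsilon n}$. Therefore
$$|\Lambda^kA_{s,s+t}\,\omega'|\le e^{2\varepsilon n}|\Lambda^{k+1}A_{s,s+t}(e_s\wedge\omega')|\le e^{2\varepsilon n+b't}|\omega_s|.$$
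Also $|\Lambda^kA_{s,s+t}\,\omega''|\le L^{dt}|\omega''|$. Comparing with the two lower bounds in (5) gives
$$1\le e^{(d+2)\varepsilon n-\Delta t}+e^{(2d+2)\varepsilon n+(d\log L+|a'|)t-\Delta s}.$$
By the choice of $\theta$ and $\varepsilon$, this is false for large $n$. ∎

We now fix the constants. Put $\eta=\varepsilon/16$. By Assumption 2 there is $C_0$ such that $q(\ell)=C_0\ell^{-8}$ satisfies
$$\sup_x\Pr\big(-\log\sigma(x,Z)\ge\ell-1\big)\le q(\ell)/2,\qquad\ell\ge1.\tag{6}$$
Let $D_*$ be a power of two that is large enough for Lemma 1 and satisfies
$$\sum_{r\ge D_*}r\,q(r)\le\eta/4,\tag{7}$$
where $r$ runs over powers of two. If there is no critical point, we also take $D_*$ larger than every possible depth, so that $S_n\equiv0$.

The next lemma holds for every data set. Given $x\in\mathcal X$, $\zeta\in\mathcal Z^N$ and a unit vector $\xi$, a word $w\in[N]^n$ defines the path $(x,\zeta_{w_1},\dots,\zeta_{w_n})$. The gradient of $\xi\cdot x_n$ with respect to $\zeta$ is $\Gamma(w)=(\Gamma_i(w))_{i\le N}$, where
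$$\Gamma_i(w)=\sum_{j:\,w_j=i}g_j .$$
We use the norm $\|\Gamma\|=\max_i|\Gamma_i|$, and put $\kappa_0=\varepsilon/(32D_*)$.

**Lemma 2.** *There are $C_1,C$ such that, for all large $N$, all $n\ge1/\kappa_0$, and all $x,\zeta,\xi,u$,*
$$N^{-n}\,\#\big\{w\text{ regular}:\ \|\Gamma(w)-u\|\le C_1^{-n}\big\}\le(CN^{-\kappa_0})^n .$$

*Proof. Step 1: dominant times.* This is the argument of Pliss (1972). Let $w$ be regular, and let $j_-$ and $j_+$ minimize and maximize $|\xi_j|$. Move from $j_-$ to $j_+$ and note the strict records of
$$\log|\xi_j|-\varepsilon|j-j_-|/2 .$$
The running maximum rises by at least $\varepsilon n/2$ in total. By (3), the step between $j-1$ and $j$ raises it by at most $D_*+(D_j-D_*)_+$. So there are at least $3\varepsilon n/(8D_*)$ records.

At most $\varepsilon n/(8D_*)$ indices have $D_j>2D_*$. Call a record $j$ *dominant* if $j\ge1$ and $D_j\le2D_*$. There are at least $8\kappa_0n-1$ dominant times. Let $I_j$ be the set of indices in $\{1,\dots,n\}$ between $j_-$ and $j$, inclusive. For dominant $j$,
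$$|g_j|\ge e^{-2D_*}|\xi_j|,\qquad|g_t|\le Le^{-\varepsilon|t-j|/2}|\xi_j|\quad(t\in I_j).\tag{8}$$
Fix an integer $\tau$ with $(1+e)L\sum_{s>\tau}e^{-\varepsilon s/2}\le e^{-2D_*}/4$.

*Step 2: repeated letters.* Call $j$ a repeat if $w_j$ equals one of the $\tau$ preceding letters. The proportion of words with at least $\kappa_0n$ repeats is at most $2^n(\tau/N)^{\kappa_0n}$. Discard these words.

In a remaining word, at most $2\kappa_0n$ positions carry a letter that occurs again within distance $\tau$. Let $U$ be the set of dominant times that are not among these positions. Then $|U|\ge\kappa_0n$.

*Step 3: classes.* Put $\delta_n=C_1^{-n}$. Sort the remaining regular words into classes according to:

- $j_-$, $j_+$ and $U$;
- the integers $\lfloor D_j\rfloor$ and $\lfloor\log|\xi_j|\rfloor$, for all $j$;
- for each $j$, the cell containing $x_{j-1}$ in a fixed grid of cubes of diameter $e^{-\lfloor D_j\rfloor-1}/L$;
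- the cells containing $x_n$ and $\xi_0$ in a fixed grid of cubes of diameter $\delta_n$.

By (3) and (4), the depths have sum $O(n)$, and so do the absolute increments of $\log|\xi_j|$. Hence the second item has at most $C^n$ values. Given these, the third has at most $\prod_jCe^{d\lfloor D_j\rfloor}\le C^n$ values. In total there are at most $(CC_1^{2d})^n$ classes.

Let $w,w'$ lie in one class and agree outside an interval $I$. Primes refer to $w'$. We claim that
$$|g_t-g_t'|\le C^n\delta_n\qquad(t\notin I),\tag{9}$$
with $C$ independent of $C_1$.

For $t<\min I$, the two paths coincide up to time $t$, and $\xi_t-\xi'_t=(A_{0,t}^\top)^{-1}(\xi_0-\xi_0')$. So (4) gives (9).

For $t>\max I$, the same map acts on $x_{t-1}$ and $x'_{t-1}$, which are within distance $\sigma_t/L$. Taylor's formula gives
$$|x_t-x_t'|\ge\tfrac12\sigma_t|x_{t-1}-x'_{t-1}|.$$
Going backward from $|x_n-x_n'|\le\delta_n$ and using (4), we obtain $|x_{t-1}-x'_{t-1}|\le C^n\delta_n$ for all $t>\max I$. Since $A$ and $B$ are Lipschitz and $\xi_n=\xi_n'$, (9) follows.

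Now fix $C_1$ so large that, with the constant in (9),
$$(nC^n+2)\delta_n\le\tfrac14e^{-2D_*}e^{-(D_*+1)n}\qquad(n\ge1).\tag{10}$$

*Step 4: reading the letters.* Let $\mathcal W$ be the set of words in one class with $\|\Gamma(w)-u\|\le\delta_n$. Let $j\in U$, and let $w,w'\in\mathcal W$ agree outside $I_j$. We claim that
$$w'_j\in\{w_t:|t-j|\le\tau\}.\tag{11}$$
Suppose not, and put $i=w'_j$. In $\Gamma_i(w')-\Gamma_i(w)$, the only term with $|t-j|\le\tau$ is $g_j'$. By (8), the choice of $\tau$, and $|\xi_j|\le e|\xi_j'|$, the other terms with $t\in I_j$ have total size at most $|g_j'|/4$. The terms with $t\notin I_j$ cancel up to $nC^n\delta_n$, by (9). Thus
$$\tfrac34|g_j'|\le(nC^n+2)\delta_n .$$
By (4), (8) and (10), the right side is at most $|g_j'|/4$. This contradiction proves (11).

Enumerate $\mathcal W$ by first choosing the letters outside the interval between $j_-$ and $j_+$, and then moving from $j_+$ toward $j_-$. When we reach $j\in U$, all letters outside $I_j$ have been chosen. By (11), at most $2\tau+1$ values of the letter at $j$ can be completed to a word of $\mathcal W$. Hence $|\mathcal W|\le N^n((2\tau+1)/N)^{\kappa_0n}$ for $N\ge2\tau+1$. Summing over the classes and adding the discarded words proves the lemma. ∎

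Fix a real even Schwartz function $\chi$ whose Fourier transform equals $1$ on $\{|\xi|\le1\}$ and $0$ on $\{|\xi|\ge2\}$. Given $K$, let $T_n$ be convolution with $K^{dn}\chi(K^n\,\cdot)$. Put $Q=1+\lceil(d+2)/\gamma\rceil$.

**Lemma 3.** *There are $K\ge eL$ and an integer $M\ge3$ such that, for all large $N$ and each $n\ge1$, the following hold simultaneously for all $x\in\mathcal X$, outside a set of data of probability at most $Ce^{-n}$.*

*(a) There is a set $\mathcal G_x\subset[N]^n$, containing every word whose path from $x$ is strictly regular, such that*
$$\big|\mathbb E_x\big[(\varphi-T_n\varphi)(X_n);\ w\in\mathcal G_x\big]\big|\le Ce^{-n}$$
*for every $\varphi:\mathbb R^d\to[-1,1]$ with $\operatorname{Lip}\varphi\le K^{Qn}$.*

*(b) $\mathbb P_x(\text{the first $n$ steps are strictly regular and }D_{n+1}\ge Mn)\le Ce^{-n}$.*

*Proof.* We may assume $n\ge1/\kappa_0$. Put $J=4(3+d(2Q+3))$. By the chain rule, the derivatives of $x_n$ with respect to $(x,z_1,\dots,z_n)$ of order at most $J+1$ are bounded by $C^n$. We take $K$ large in terms of this $C$ and of $C_1$, $D_*$ and $1/\gamma$. Put $R=K^n$ and $h=R^{-1/2}$.

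*Splitting the data.* Let $G$ have a smooth density supported in the unit ball of $\mathbb R^{d'}$. By Assumption 1 and maximal coupling, we can construct iid triples $(\zeta_i,\zeta_i',G_i)$ in which $\zeta_i'\sim Z$ and $G_i\sim G$ are independent, and
$$\Pr(\zeta_i\ne\zeta_i'+hG_i)\le Ch^\gamma .$$
Call $i$ *unmatched* if $\zeta_i\ne\zeta'_i+hG_i$. By Markov's inequality, the proportion of unmatched letters is at most $R^{-\gamma/4}$, except with probability $CR^{-\gamma/4}\le Ce^{-n}$. The proportion of words containing such a letter is then at most $nR^{-\gamma/4}\le e^{-n}$.

*A Fourier estimate.* Condition on $\zeta'$ and fix $x'\in\mathcal X$. Let $\mathcal G$ be the set of words that are regular for the initial state $x'$ and the data $\zeta'$. It does not depend on the $G_i$. Let $y_w$ be the endpoint of $w$ from $x'$ with the data $(\zeta_i'+hG_i)_i$, and put
$$\mu=N^{-n}\sum_{w\in\mathcal G}\delta_{y_w}.$$
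For $|\xi|\ge R$,
$$\mathrm E|\hat\mu(\xi)|^2=N^{-2n}\sum_{w,w'\in\mathcal G}\mathrm E\,e^{\mathrm i\xi\cdot(y_w-y_{w'})}.$$
Compute $\Gamma$ at $(x',\zeta',\xi/|\xi|)$. By Lemma 2, the pairs with $\|\Gamma(w)-\Gamma(w')\|\le\delta_n$ contribute at most $(CN^{-\kappa_0})^n$.

For any other pair, write the phase as $|\xi|h\delta_n\Phi$, where $\Phi$ is a function of $G_1,\dots,G_N$. Some scalar partial derivative of $\Phi$ has absolute value at least $1/\sqrt{d'}$ at the origin. It changes by at most $C^nh/\delta_n$ on the set where all $|G_i|\le1$, so it stays above $1/(2\sqrt{d'})$ there. The derivatives of orders $2$ to $J+1$ in the same variable are at most $C^nh/\delta_n\le1$. Integrating by parts $J$ times in that variable bounds the expectation by $C(|\xi|h\delta_n)^{-J}\le CR^{-J/4}$.

Thus, once $N$ is so large that $CN^{-\kappa_0}\le K^{-J/4}$,
$$\mathrm E|\hat\mu(\xi)|^2\le CR^{-J/4},\qquad|\xi|\ge R .$$

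*Uniformity in the initial state.* Let $\tilde\mu=(T_{(Q+1)n}-T_n)\mu$. Plancherel's theorem gives $\mathrm E\|\tilde\mu\|_2^2\le CR^{d(Q+1)-J/4}$. Take an $R^{-Q-2}$-net in $\mathcal X$ with at most $CR^{d(Q+2)}$ points. By the choice of $J$, we have $\|\tilde\mu\|_2\le1/R$ for every $x'$ in the net, except with probability $C/R$.

The measure $\mu$ is supported in a fixed ball and $\chi$ decays rapidly, so this implies $\|\tilde\mu\|_1\le C/R$. For $\varphi$ as in (a), we also have $\|\varphi-T_{(Q+1)n}\varphi\|_\infty\le C/R$. Therefore
$$|\mu(\varphi-T_n\varphi)|\le C/R.\tag{12}$$

Given $x$, take the nearest net point $x'$. Let $\mathcal G_x$ consist of $\mathcal G$ and the words containing an unmatched letter. For a word with no unmatched letter, $|X_n-y_w|\le L^nR^{-Q-2}$. Together with (12), this proves the estimate in (a).

For such a word, the values of $\sigma_j$ and $\xi_j$ at $(x,\zeta)$ and at $(x',\zeta')$ differ by at most $C^nh$. If the first path is strictly regular, (4) shows that all $D_j$ and $\log|\xi_j|$ change by at most $1/n$. Since $n\ge16/\varepsilon$, the second path is regular. So $\mathcal G_x$ contains every strictly regular word.

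*Proof of (b).* Put $s=R^{1-Q}$ and
$$\varphi(y)=\Big(1-\frac{\operatorname{dist}(y,\mathcal X)}s\Big)_+\cdot\frac1N\sum_{i=1}^N\min\Big\{1,\Big(2-\frac{\sigma(y,\zeta_i)}s\Big)_+\Big\}.$$
Then $0\le\varphi\le1$ and $\operatorname{Lip}\varphi\le R^Q$. Assumption 2 gives $\mathrm E\|\varphi\|_1\le Cs^\gamma$, so
$$\mathrm E\|T_n\varphi\|_\infty\le CR^ds^\gamma\le CR^{-2}.$$
Hence $\|T_n\varphi\|_\infty\le e^{-n}$, except with probability $Ce^{-n}$.

Choose $M\ge(Q-1)\log K$. Then $\mathbb P_y(D_1\ge Mn)\le\varphi(y)$ on $\mathcal X$. The probability in (b) is therefore at most $\mathbb E_x[\varphi(X_n);w\in\mathcal G_x]$, which is at most $Ce^{-n}$ by (a). ∎

Given $\delta$, fix $n_0$ such that the conclusions of Lemma 3 hold for all $n\ge n_0$ with probability at least $1-\delta/2$, for every large $N$. From now on we work on this event and on the event of Lemma 1. Constants may now depend on $n_0$. The two lemmas give
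$$\mathbb P_x(S_n\le\eta n,\ D_{n+1}\ge Mn)\le Ce^{-cn}\qquad\text{for all }x\text{ and }n\ge n_0.\tag{13}$$

**Lemma 4.** *After intersecting with a further event that holds whp,*
$$\sup_x\mathbb P_x(S_{2n}-S_n>\eta n)\le C/n\qquad\text{for all }n\ge1 .$$

*Proof.* We first show, by induction on the integer $\ell\ge1$, that
$$\mathbb P_x(D_t\ge\ell)\le q(\ell)\qquad\text{for all }x\text{ and all }t\ge\ell.\tag{14}$$
Let $\ell_1$ be a large constant. Approximating indicators by continuous functions in (6) shows that, whp, $\sup_x\mathbb P_x(D_1\ge\ell)\le q(\ell)$ for all $\ell\le\ell_1$. By the Markov property, (14) then holds for $\ell\le\ell_1$, and indeed for every $t\ge1$.

Let $\ell>\ell_1$, and assume (14) for smaller values. By the Markov property it suffices to treat $t=\ell$. Put $n=\lfloor\ell/M\rfloor$ and $I=\{\ell-n,\dots,\ell-1\}$, so that $\min I>n$. Put $S_I=\sum_{j\in I}(D_j-D_*)_+$. By (13),
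$$\mathbb P_x(D_\ell\ge\ell,\ S_I\le\eta n)\le Ce^{-cn}.$$
In the rest of the proof $r$ runs over powers of two, and $\mathsf N_r=\#\{j\in I:D_j\ge r\}$. Then $S_I\le\sum_{r\ge D_*}r\,\mathsf N_r$.

*Small depths.* Let $r\le n^{1/4}$, and split $I$ into residue classes modulo $r$. Given the past up to time $j-r$, the event $\{D_j\ge r\}$ has probability at most $q(r)$. Azuma's inequality in each class gives
$$\mathbb P_x\big(\mathsf N_r>nq(r)+n^{2/3}\big)\le r\exp(-n^{1/12}/4).$$
By (7), for large $n$,
$$\mathbb P_x\Big(\sum_{D_*\le r\le n^{1/4}}r\,\mathsf N_r>\eta n/2\Big)\le Cn^{-9}.\tag{15}$$

*Large depths.* For $n^{1/4}<r\le n$, put $\nu_r=\lceil(\eta/8)\sqrt{n/r}\,\rceil$. Suppose that $\mathsf N_r<\nu_r$ for all these $r$. The largest of them has $\nu_r=1$, so $\mathsf N_r=0$ for all $r>n$. Hence
$$\sum_{r>n^{1/4}}r\,\mathsf N_r\le\frac\eta8\sum_{r\le n}\sqrt{nr}<\frac{\eta n}2 .$$
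Outside the event in (15), $S_I>\eta n$ therefore forces $\mathsf N_r\ge\nu_r$ for some $r\in(n^{1/4},n]$.

For such $r$, the induction hypothesis and its base case give
$$\sum_{s=1}^n\sup_y\mathbb P_y(D_s\ge r)\le\sum_{s\ge1}\min\{q(s),q(r\wedge\ell_1)\}+nq(r)\le\kappa .$$
Here $\kappa=\kappa(\ell_1)$ can be chosen independently of $\ell$ and $r$, and tends to zero as $\ell_1\to\infty$.

On $\{\mathsf N_r\ge\nu_r,\ D_\ell\ge\ell\}$ there are $\nu_r$ times in $I$, followed by the time $\ell$, all of depth at least $r$. These times are determined by the $\nu_r$ gaps between them. The first has depth at least $r$ with probability at most $q(r)$. Using the Markov property and summing over the gaps,
$$\mathbb P_x(\mathsf N_r\ge\nu_r,\ D_\ell\ge\ell)\le q(r)\kappa^{\nu_r}.$$
Since $\ell\le2Mn$, we obtain
$$\mathbb P_x(D_\ell\ge\ell)\le Ce^{-cn}+Cn^{-9}+q(\ell)(2M)^8\sum_{r\le n}(n/r)^8\kappa^{\nu_r}.$$
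The last sum tends to zero with $\kappa$, uniformly in $n$. For large $\ell_1$ the right side is at most $q(\ell)$, which proves (14).

Finally, take $I=\{n+1,\dots,2n\}$ with $n$ large. The proof of (15) applies again. If $r$ is the least power of two above $n^{1/4}$, then (14) gives $\mathbb P_x(\mathsf N_r\ge1)\le nq(r)\le C_0/n$. The lemma follows. ∎

**Proof of Theorem 1.** Put $\epsilon_n=1/n$. If there is no critical point, put instead $\epsilon_n=e^{-c_0n}$, with $c_0\in(0,1]$ small. Apply Lemma 3(a) to the chain restarted at time $n$, and bound the probability of the remaining words by Lemmas 1 and 4. This gives
$$\sup_{\mathcal X}\big|P_N^{2n}(\varphi-T_n\varphi)\big|\le C\epsilon_n\qquad\text{if }n\ge n_0,\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le K^{Qn}.\tag{16}$$
We have $T_nT_{2n}=T_n$ and $\operatorname{Lip}T_{2n}\varphi\le CK^{2n}\|\varphi\|_\infty$. So for every measurable $\varphi$ with $|\varphi|\le1$,
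$$\sup_{\mathcal X}\big|P_N^{2n}(T_{2n}-T_n)\varphi\big|\le C\epsilon_n,\qquad n\ge n_0.\tag{17}$$

*Part (a).* Write $\operatorname{osc}$ for the oscillation on $\mathcal X$, and define
$$u(t,n)=\sup\{\operatorname{osc}P_N^t\varphi:\ \operatorname{osc}\varphi\le1,\ \operatorname{Lip}\varphi\le K^n\}\le1 .$$
After subtracting a constant, such a $\varphi$ extends to $\mathbb R^d$ with $|\varphi|\le1$ and the same Lipschitz constant. Let $n_1\ge\max(4,n_0)$, and let $n$ and $r$ range over $\mathcal N=\{2^in_1:i\ge0\}$. Decompose
$$\varphi=T_{n_1}\varphi+\sum_{r<n}(T_{2r}-T_r)\varphi+(\varphi-T_n\varphi),$$
and give the last term the index $r=n$. By (16) and (17), $P_N^{2r}$ maps the term of index $r$ to a function with oscillation at most $C\epsilon_r$. Its Lipschitz constant is at most $CK^{2r}L^{2r}\le C\epsilon_rK^{4r}$.

For the first term, let $\kappa>0$. By Assumption 3 and the convergence of the empirical distribution, there is $t_1\ge1$ such that, whp,
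$$\sup_{x,y}W(\delta_xP_N^{t_1},\delta_yP_N^{t_1})\le\kappa K^{-n_1}.$$
Choose $n_2\in\mathcal N$ with $\kappa K^{n_2}\ge K^{n_1}L^{t_1}$. Then $P_N^{t_1}T_{n_1}\varphi$ has oscillation at most $C\kappa$ and Lipschitz constant at most $C\kappa K^{n_2}$. For $t\ge\max(2n,t_1)$ we conclude that
$$u(t,n)\le C_2\kappa\,u(t-t_1,n_2)+C_2\sum_{r\le n}\epsilon_r\,u(t-2r,4r),\tag{18}$$
where $C_2$ does not depend on $\kappa$ or $n_1$. Take $\kappa=1/(8C_2)$, and take $n_1$ so large that $C_2\sum_{r\in\mathcal N}\epsilon_r^{1/2}\le1/4$.

Suppose first that $\epsilon_r=1/r$. Put $V(n)=\exp(4c\log^2n)$, where $c\in(0,1/40]$ is so small that $V(n_2)\le2$ and $V(t_1)\le2$. Then $V(4r)\le r^{1/2}V(r)$ for $r\ge4$. We show by induction on $t\ge1$ that
$$u(t,n)\le2V(n)e^{-c\log^2t}\qquad\text{for all }n\in\mathcal N .$$
If $t\le\max(n^2,t_1^2)$, the right side is at least one. Otherwise every lag in (18) is at most $2\sqrt t\le t/2$, and
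$$\log^2t-\log^2(t-2\sqrt t)\le8t^{-1/2}\log t\le6 .$$
The induction hypothesis and (18) then give
$$u(t,n)\le2e^{-c\log^2t}\,e^{6c}\Big(\frac{V(n_2)}8+\frac{V(n)}4\Big)\le2V(n)e^{-c\log^2t}.$$

If $\epsilon_r=e^{-c_0r}$, choose $c\in(0,c_0/20]$ with $e^{c(2n_2+t_1)}\le2$. We claim that $u(t,n)\le2e^{c(2n-t)}$. This is trivial for $t\le\max(2n,t_1)$. Otherwise (18) and induction give
$$u(t,n)\le2e^{-ct}\Big(\frac14+C_2\sum_r\epsilon_re^{10cr}\Big)\le e^{-ct}.$$

By Kantorovich duality, $\sup_{x,y}W(\delta_xP_N^t,\delta_yP_N^t)\le(1+\operatorname{diam}\mathcal X)\,u(t,n_1)$. A stationary distribution exists because the chain is Feller on a compact set. Its uniqueness and the bounds in (a) follow.

*Part (b).* Integrating (17) against $\pi_N$ gives $\|(T_{2n}-T_n)\pi_N\|_1\le C/n$ for $n\ge n_0$. So $T_{2^in}\pi_N$ converges in $L^1$ as $i\to\infty$. Its limit is $\pi_N$, which therefore has a density with $\|\pi_N-T_n\pi_N\|_1\le C/n$.

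By Assumption 2, $f(x,\cdot)$ is a submersion at almost every value of $Z$, so $\pi$ also has a density. Hence
$$\|\pi_N-\pi\|_1\le C/n+CK^nW(\pi_N,\pi)+\|T_n\pi-\pi\|_1 .$$
Fix $n$ so that the first and last terms sum to at most $\delta/2$. For every $t$,
$$W(\pi_N,\pi)\le\sup_xW(\delta_xP_N^t,\delta_xP^t)+\sup_xW(\delta_xP^t,\pi).$$
Taking $t$ large shows that the middle term is at most $\delta/2$ whp.

*Part (c).* Start the chain from $\pi_N$. By Lemma 4, the inequalities (5) hold with probability tending to one as $n\to\infty$. For $k\ge1$ and large $n$, they imply
$$\|A_{0,s}\|\ge\frac{\|\Lambda^kA_{0,s}\|}{\|\Lambda^{k-1}A_{0,s}\|}\ge e^{\Delta s-d\varepsilon n}\ge e^{\varepsilon n}.$$
By the subadditive ergodic theorem, the top exponent is at least $\varepsilon$.

We have used one event of probability at least $1-\delta/2$ and finitely many events that hold whp. For large $N$, their intersection has probability at least $1-\delta$. ∎

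**Proof of Theorem 2.** Put $\Sigma_j=\lambda_1+\dots+\lambda_j$. Iterating HD over blocks gives $\Sigma_k\ge a>b\ge\Sigma_{k\pm1}$, which is the first assertion.

The converse follows a standard argument; compare Furstenberg and Kifer (1983). All the logarithms below are uniformly integrable by Assumption 2. The $k$-plane chain is Feller, because $A(x,Z)$ is almost surely invertible for each $x$. The function $\psi(x,E)=\mathrm E\log|\Lambda^kA(x,Z)\,\omega_E|$ is continuous, where $\omega_E$ is a unit $k$-plane spanning $E$.

If $\nu$ is the unique stationary distribution, Cesàro averages of continuous functions converge uniformly. Thus
$$m^{-1}\mathrm E\log|\Lambda^kA_{0,m}\,\omega|\to\nu(\psi)\qquad\text{uniformly in }x\text{ and }\omega.$$
By Oseledets' theorem, for almost every stationary trajectory, almost every $k$-plane has growth rate $\Sigma_k$. Fubini's theorem therefore gives
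$$\nu(\psi)=\Sigma_k.\tag{19}$$

For $j=k\pm1$, let $\psi_m(x)=\mathrm E\log\|\Lambda^jA_{0,m}\|$, which is continuous. We have $\pi(\psi_m)/m\to\Sigma_j<\Sigma_k$. Fix $m$ with $\pi(\psi_m)/m<\Sigma_k$ for both values of $j$. Subadditivity gives $\psi_{rm}\le\sum_{i<r}P^{im}\psi_m$, and $P^{im}\psi_m\to\pi(\psi_m)$ uniformly by Assumption 3. So HD holds with block length $rm$ for large $r$. ∎

### 7.2. Proofs for Section 5

**Proof of Proposition 1.** Assumption 1 is clear. For the map (2),
$$A(x,z)=\beta I-\alpha\rho''(y-v\cdot x)\,vv^\top .$$
Since $\rho'$ is analytic, bounded and non-constant, there is an interior point $(0,y_0)$ of $\mathcal Z$ with $\rho'(y_0)\rho''(y_0)\rho'''(y_0)\ne0$. At this datum, $A=\beta I$ and $\partial_vf=\alpha\rho'(y_0)I$. Remark 1 gives Assumption 2.

We next verify Doeblin's condition for every $k$-plane chain. Fix a plane $E_0$.

*Reachability.* The datum $(0,y_0)$ maps $(x,E)$ to $(\beta x,E)$, so the chain can approach $(0,E)$. From there, a small $v$ followed by many copies of $(0,y_0)$ leads arbitrarily close to $(0,(I-t\,uu^\top)E)$. Here $u$ is any unit vector, and $t$ is any small number of a fixed sign.

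The product of these matrices over an orthonormal basis, with a common $t$, is scalar. So the semigroup they generate acts on the Grassmannian as a group. Up to scalars this group contains every positive definite matrix, and it is therefore transitive.

Thus every neighbourhood of $(0,E_0)$ is reached with positive probability from every state. The datum $(0,y_0)$ preserves products of a centred ball with a neighbourhood of $E_0$. By compactness, each neighbourhood of $(0,E_0)$ is reached at a common time with probability bounded below.

*Minorization.* Choose $u_1,\dots,u_r$ such that the $u_ju_j^\top$ span the symmetric matrices. Start from $(0,E_0)$ with the data $(su_1,y_0),\dots,(su_r,y_0),(0,y_0)$, where $s$ is small.

To first order, varying the last feature vector moves the position in every direction and leaves the plane fixed. The matrix $\beta^{-r-1}A_{0,r+1}$ equals $I+O(s^2)$, and its derivative with respect to the $j$-th response is
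$$-(\alpha/\beta)\,s^2\rho'''(y_0)\,u_ju_j^\top+O(s^4).$$
Symmetric matrices generate every tangent direction of the Grassmannian. For small $s$, the map from the data to the final state is therefore a submersion at this point. The implicit function theorem and the positivity of $p$ give a minorization on a neighbourhood of $(0,E_0)$.

Doeblin's condition follows. It gives Assumption 3 and the uniqueness required in Theorem 2. So HD is equivalent to the absence of a zero exponent.

*Openness.* Since $p$ is bounded below on $\mathcal Z$, the expectations in HD depend continuously on $p\in\mathcal D$, uniformly in $x$ and $\omega$.

*Density.* We use analytic dependence on the weights, as in Peres (1991). Let $p_1$ be a Lipschitz density supported in the part of $\mathcal Z$ where $|v|$ is so small that $\|A\|\le(1+|\beta|)/2$ on $\mathcal X$. Put $p_t=(1-t)p+tp_1\in\mathcal D$ for $0\le t<1$.

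The kernel of each plane chain is affine in $t$. By Doeblin's condition, $1$ is a simple isolated eigenvalue of its action on finite signed measures. Its stationary distribution is therefore real analytic in $t$ in the total variation norm. The function $\psi$ in (19) is bounded and affine in $t$, so every exponent $\lambda_j(t)$ is real analytic on $[0,1)$.

Moreover,
$$\lambda_j(t)\le t\log\frac{1+|\beta|}2+(1-t)\log L<0$$
for $t$ near $1$. Hence each $\lambda_j$ has isolated zeros, and HD holds for $p_t$ at arbitrarily small $t$. ∎

### 7.3. Proofs for Section 6

**Proof of Proposition 2.** The critical point $1/2$ does not move with $z$, so we pass to $Y_n=X_n(1-X_n)$. This chain lives on $[x_*(1-x_*),1/4]$ and has the representation $f(y,z)=zy(1-zy)$. Its derivatives are $A=z(1-2zy)$ and $B=y(1-2zy)$, so Remark 1 gives Assumption 2.

The chain $Y$ inherits Assumption 3 from $X$. Both have the exponent $\mathrm E\log Z+\int\log|1-2x|\,\pi(dx)$, so Corollary 1 applies to $Y$. Finally, $X_{n+1}=\zeta_{w_{n+1}}Y_n$, where the two factors are independent given the data. This transfers uniqueness, absolute continuity and (1) to $X$. ∎
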